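\documentclass[aps,prd,amsmath,amssymb,twocolumn,floatfix]{revtex4-1}
\usepackage{bm}

\newcommand{\uFive}{$^{235}$U}
\newcommand{\uEight}{$^{238}$U}
\newcommand{\pNine}{$^{239}$Pu}
\newcommand{\pOne}{$^{241}$Pu}

\begin{document}

\title{Determination of All Four Isotopic Reactor Antineutrino Yields\\
Without Flux Predictions for \uEight\ or \pOne}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Global fits of reactor inverse beta decay (IBD) yields have either taken the \pOne\ yield from a flux model or left it uncertain by more than 40\%.
In this paper, that model input is replaced by the \uFive/\pNine\ yield ratio derived from beta spectra measured at the Kurchatov Institute.
The ratio is combined with current absolute rates and with fuel evolution slopes from Daya Bay, DANSS and RENO, and the system is solved in closed form.
In units of $10^{-43}$~cm$^2$/fission, we find $6.34\pm0.09$ for \uFive, $7.83\pm1.26$ for \uEight, $4.37\pm0.11$ for \pNine, and $5.92\pm0.60$ for \pOne.
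The \pOne\ uncertainty is almost six times smaller than in the previous four-isotope fit, and matches a precision that had been forecast for a new two-reactor experiment.
The gain remains a factor of 3.5 if the error on the ratio is widened to cover all standard flux models.
We also examine future short-baseline measurements.
A detector moved between the refueling outages of a six-core plant, and also deployed at a highly enriched core, can reduce the \uEight\ uncertainty to 0.57 and the \uFive\ uncertainty to 0.05 in combination with existing data, without an absolute efficiency calibration.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Almost all antineutrinos from a commercial reactor are emitted by the fission products of \uFive, \uEight, \pNine\ and \pOne.
The flux from each isotope can be predicted by converting measured fission beta spectra~\cite{Huber,Mueller} or by summing tabulated decay branches~\cite{Mueller,EF,CEA}.
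Measured inverse beta decay (IBD) rates fall below the 2011 conversion predictions, a deficit known as the reactor antineutrino anomaly~\cite{Mention}.
Its significance today depends on which prediction is used~\cite{GLTX,GLZ}, so the predictions need to be tested isotope by isotope.

Such tests compare IBD yields at different fuel compositions.
We write $\sigma_5$, $\sigma_8$, $\sigma_9$ and $\sigma_1$ for the yields of the four isotopes, always in units of $10^{-43}$~cm$^2$/fission.
Daya Bay~\cite{DYB17,DYB25} and RENO~\cite{RENO} obtained $\sigma_5$ and $\sigma_9$ from the fuel evolution of low-enriched (LEU) cores, with $\sigma_8$ and $\sigma_1$ constrained by a model.
Gebre, Littlejohn and Surukuchi~\cite{Gebre} showed that adding highly enriched (HEU) cores makes the constraint on $\sigma_8$ unnecessary, and found $\sigma_8=7.02\pm1.65$.
Later fits~\cite{GLLS,LiXin} refined this result, reaching $6.63\pm1.30$ with the two plutonium isotopes merged into one component~\cite{LiXin}.

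The \pOne\ yield has remained essentially untested.
Its conversion prediction, $6.10\pm0.16$~\cite{GLTX}, rests on one beta spectrum measurement~\cite{Hahn}, while the latest summation gives $6.58\pm0.21$~\cite{CEA}.
Fujikake \textit{et al.}~\cite{Fujikake} performed a four-isotope fit with loose 75\% constraints on the minor isotopes and obtained $\sigma_1=8.16\pm3.47$.
They traced this sensitivity to the slight curvature of the yield as a function of burnup.
They forecast 10.5\% precision from new HEU and LEU measurements, and 3.4\% if a mixed-oxide (MOX) core is added.

Two further results make a different approach possible.
Kopeikin, Skorokhvatov and Titov~\cite{KI} measured the ratio of the \uFive\ and \pNine\ beta spectra at the Kurchatov Institute (KI), which determines $\sigma_5/\sigma_9$.
The DANSS collaboration~\cite{DANSS} obtained the same ratio from the normalized evolution slope, and observed that the assumed \pOne\ yield limits its precision.

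In this study, we use the DANSS relation in the opposite direction.
With $\sigma_5/\sigma_9$ taken from the KI measurement, the slope measures $\sigma_1$, and the HEU--LEU offset used in Ref.~\cite{Gebre} measures $\sigma_8$.
Like that analysis, ours has one external constraint, but here it concerns only the two dominant isotopes.
We then use the solution to design a more precise future measurement.
All results follow by arithmetic from the inputs tabulated below; no numerical minimization or simulation is used.

Section~\ref{sec:global} describes the method, the data and the resulting yields.
Future measurements are considered in Section~\ref{sec:future}, and Section~\ref{sec:summary} summarizes the results and their limitations.

\section{Global Analysis of Existing IBD Yield Measurements}
\label{sec:global}

An experiment sampling fission fractions $F_i$ measures the IBD yield $\sigma_f=\sum_iF_i\sigma_i$.
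Because the fractions sum to one,
\begin{equation}
\sigma_f=\sigma_5\,(1+\bm F\cdot\bm x),\qquad x_i\equiv\frac{\sigma_i}{\sigma_5}-1,
\label{eq:yield}
\end{equation}
where bold symbols have three components in the order $(8,9,1)$.
As in Refs.~\cite{Gebre,LiXin,Fujikake}, we assume that the $\sigma_i$ are the same at all reactors and that there are no sterile neutrino oscillations.
Published yields are used with the corrections applied by their authors.

A fuel evolution analysis fits a straight line to yields $\sigma_{f,k}$ measured in bins $k$ of $F_9$.
The fitted slope has the form $\sum_kc_k\sigma_{f,k}$, with $\sum_kc_k=0$ and $\sum_kc_kF_{9,k}=1$.
By Eq.~\ref{eq:yield}, its expected value is
\begin{equation}
\frac{d\sigma_f}{dF_9}=\sigma_5\,\bm a\cdot\bm x,\qquad
\bm a\equiv\sum_kc_k\bm F_k=(a_8,1,a_1).
\label{eq:slope}
\end{equation}
This holds even if the fractions do not evolve linearly with $F_9$.
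Dividing by the yield at a reference composition $\bm G$ gives the normalized slope~\cite{DANSS}
\begin{equation}
S=\frac{\bm a\cdot\bm x}{1+\bm G\cdot\bm x},
\label{eq:S}
\end{equation}
in which the detection efficiency cancels.

We reduce the antineutrino data to three numbers: a mean HEU yield $H$, a mean LEU yield $L$ at composition $\bm F$, and a mean slope $S$.
With $\rho\equiv\sigma_5/\sigma_9$ and $\bm b\equiv\bm a-S\bm G$, the four yields satisfy
\begin{equation}
\begin{aligned}
\sigma_5&=H, & \bm F\cdot\bm x&=L/H-1,\\
x_9&=1/\rho-1,\quad & \bm b\cdot\bm x&=S.
\end{aligned}
\label{eq:system}
\end{equation}
Solving the two right-hand equations gives
\begin{equation}
x_8=\frac{b_1p-F_1q}{D},\qquad x_1=\frac{F_8q-b_8p}{D},
\label{eq:solution}
\end{equation}
where
\begin{equation}
\begin{gathered}
p=L/H-1-F_9x_9,\qquad q=S-b_9x_9,\\
D=F_8b_1-F_1b_8.
\end{gathered}
\label{eq:pqD}
\end{equation}

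Since Eq.~\ref{eq:yield} is linear in $\bm F$, any fixed-weight average of measurements obeys it at the averaged composition.
The reduction therefore introduces no bias.
It discards some information, including the curvature used in Ref.~\cite{Fujikake}, so a full least-squares fit of the same inputs could only have smaller errors.

\subsection{Rate, Slope and Ratio Inputs}
\label{sec:inputs}

Absolute rates, percentage errors and correlations are taken from Table~IV of the 2026 compilation in Ref.~\cite{GLZ}, and are listed in Table~\ref{tab:rates}.
Unlike the compilation used in Ref.~\cite{LiXin}, it includes a correlated error for the two Savannah River measurements.

We omit three points with errors above 10\%: Nucifer, Bugey-3 at 95~m and Krasnoyarsk87 at 92~m.
We also omit Rovno91, which shares the entire error of Bugey-4 and so has zero optimal weight beside it.
Each remaining group of $n$ correlated points from one experiment is replaced by its unweighted mean, with variance $n^{-2}\sum_{ab}V_{ab}$.
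Nested correlated errors are added in quadrature in the covariance matrix $V$.

\begin{table}[tb]
\centering
\begin{tabular}{l|ccc|c|c|c}
\hline
Experiment & $F_8$ & $F_9$ & $F_1$ & $\sigma_f$ & $\delta$ (\%) & Weight\\
\hline\hline
ILL & 0 & 0 & 0 & 5.301 & 9.1 & 0.0257\\
Krasnoyarsk87 & 0 & 0 & 0 & 6.200 & 5.2 & 0.0786\\
Krasnoyarsk94 & 0 & 0 & 0 & 6.260 & 4.2 & 0.1205\\
Krasnoyarsk99 & 0 & 0 & 0 & 6.390 & 3.0 & 0.2362\\
Sav.\ River (2) & 0 & 0 & 0 & 6.511 & 3.27 & 0.1988\\
STEREO & 0 & 0 & 0 & 6.340 & 2.5 & 0.3402\\
\hline
Bugey-4 & 0.078 & 0.328 & 0.056 & 5.750 & 1.4 & 0.1838\\
Rovno88 (5) & 0.075 & 0.283 & 0.046 & 5.884 & 4.04 & 0.0221\\
Bugey-3 (2) & 0.078 & 0.328 & 0.056 & 5.791 & 4.13 & 0.0211\\
G\"osgen (3) & 0.068 & 0.300 & 0.050 & 5.898 & 4.87 & 0.0152\\
Chooz & 0.087 & 0.351 & 0.066 & 6.117 & 3.2 & 0.0352\\
Palo Verde & 0.070 & 0.270 & 0.060 & 6.253 & 5.4 & 0.0124\\
RENO & 0.073 & 0.300 & 0.056 & 5.852 & 1.6 & 0.1408\\
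Double Chooz & 0.087 & 0.333 & 0.060 & 5.710 & 1.1 & 0.2978\\
DANSS & 0.073 & 0.332 & 0.055 & 6.026 & 4.1 & 0.0214\\
Daya Bay & 0.076 & 0.304 & 0.056 & 5.840 & 1.2 & 0.2502\\
\hline
\end{tabular}
\caption{HEU (top) and LEU (bottom) yields from Ref.~\cite{GLZ}, with relative errors $\delta$. Parentheses give the number of points merged. Weights are proportional to $\delta^{-2}$ within each block.}
\label{tab:rates}
\end{table}

The weighted means are
\begin{equation}
\begin{gathered}
H=6.338\,(1\pm1.458\%),\\
L=5.806\,(1\pm0.600\%),\\
\bm F=(0.0794,\,0.3183,\,0.0573).
\end{gathered}
\label{eq:HL}
\end{equation}
The 3.8\% error shared by ILL and G\"osgen gives $H$ and $L$ a correlation coefficient of 0.006, which we neglect.

The slopes are listed in Table~\ref{tab:slopes}.
DANSS reports $S$, $\bm a$ and $\bm G$ directly~\cite{DANSS}.
The full Daya Bay dataset gives $d\sigma_f/dF_9=-1.96\pm0.11\pm0.07$ at $\sigma_f=5.84$~\cite{DYB25}.
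RENO gives $d\sigma_f/dF_5=1.51\pm0.23$, also at $\sigma_f=5.84$~\cite{RENO}, which we multiply by $dF_5/dF_9=-(1+a_8+a_1)$.

\begin{table}[tb]
\centering
\begin{tabular}{c|ccc|c}
\hline
 & Daya Bay & DANSS & RENO & Mean\\
\hline\hline
$S$ & $-0.3356$ & $-0.3886$ & $-0.3335$ & $-0.3507$\\
$\delta S$ & 0.0223 & 0.0321 & 0.0508 & 0.0172\\
\hline
$a_8$ & 0.02 & 0.0369 & 0.02 & 0.0249\\
$a_1$ & 0.27 & 0.2803 & 0.27 & 0.2730\\
\hline
$G_8$ & 0.076 & 0.0718 & 0.073 & 0.0745\\
$G_9$ & 0.304 & 0.3000 & 0.299 & 0.3023\\
$G_1$ & 0.056 & 0.0555 & 0.055 & 0.0557\\
\hline
Weight & 0.60 & 0.29 & 0.11 & \\
\hline
\end{tabular}
\caption{Normalized slopes and fuel parameters. The Daya Bay and RENO values of $a_8$ and $a_1$ are inferred as described in the text. Computing $\bm b$ from the last column, instead of averaging the three individual $\bm b$, changes it by less than $10^{-4}$.}
\label{tab:slopes}
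\end{table}

We infer the Daya Bay fuel coefficients $a_8$ and $a_1$ from that experiment's published decomposition.
With 10\% constraints on $\sigma_8\simeq10.10$ and $\sigma_1\simeq6.03$, it finds $\sigma_5=6.16$ and $\sigma_9=4.16$, and attributes errors of 0.08 and 0.18 to the constraints~\cite{DYB25}.
Equation~\ref{eq:slope} then reads
\begin{equation}
-1.96=-2.00+3.94\,a_8-0.13\,a_1,
\end{equation}
so $a_8\simeq0.02$ almost independently of $a_1$.
To obtain $a_1$, define $f_i=G_i-a_iG_9$ and solve Eqs.~\ref{eq:yield} and~\ref{eq:slope} for the dominant yields:
\begin{equation}
\begin{aligned}
\sigma_5&=\frac{5.84+1.96\,G_9-f_8\sigma_8-f_1\sigma_1}{1-f_8-f_1},\\
\sigma_9&=-1.96+(1+a_8+a_1)\sigma_5-a_8\sigma_8-a_1\sigma_1.
\end{aligned}
\end{equation}
For $(a_8,a_1)=(0.02,0.27)$ these give 6.16 and 4.15, with constraint-induced errors of 0.076 and 0.183, in agreement with the published values.
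The model yields serve here only to recover properties of the fuel from the published fit.

We use the same coefficients for RENO's pressurized water reactors.
We assign errors $\delta a_8=0.02$ and $\delta a_1=0.03$, common to both experiments, which exceed the differences from the DANSS values.

For the external constraint we adopt
\begin{equation}
\rho=1.45\pm0.03 .
\label{eq:rho}
\end{equation}
The KI experiment found the earlier ILL beta spectrum ratio to be too high by a factor $1.054\pm0.002$, which lowers $\rho$ from 1.53 to 1.45~\cite{KI}.
No antineutrino data enter this value.

The ratio is much less sensitive to the conversion procedure than either yield.
Hayes \textit{et al.}~\cite{Hayes} found it nearly unchanged over a wide range of assumptions about forbidden decays.
The shell-model corrections of Ref.~\cite{HKSS} change it only from $6.74/4.40=1.532$ to $6.82/4.45=1.533$~\cite{GLTX}.
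The KI yields as evaluated in Ref.~\cite{GLZ}, $6.41\pm0.14$ and $4.40\pm0.13$ with correlation 0.943, imply $\rho=1.457\pm0.017$.
The error in Eq.~\ref{eq:rho} is nearly twice as large.

\subsection{Isotopic IBD Yields Without $\sigma_{8,1}$ Constraints}
\label{sec:result}

The inputs above give
\begin{equation}
\begin{gathered}
x_9=-0.31034,\qquad \bm b=(0.05103,\,1.10602,\,0.29253),\\
p=0.01484,\qquad q=-0.00745,\qquad D=0.020303.
\end{gathered}
\end{equation}
Equation~\ref{eq:solution} then yields $x_8=0.2349$ and $x_1=-0.0665$.

Errors follow from differentiating Eq.~\ref{eq:system}.
The shifts $dx_8$ and $dx_1$ obey Eq.~\ref{eq:solution} with the replacements
\begin{equation}
\begin{aligned}
p&\to d(L/H)-F_9\,dx_9,\\
q&\to g\,dS-b_9\,dx_9-x_8\,da_8-x_1\,da_1,
\end{aligned}
\label{eq:diff}
\end{equation}
where $g=1+\bm G\cdot\bm x=0.920$.
Using $d\sigma_i=(1+x_i)\,dH+H\,dx_i$, we obtain $d\sigma_5=dH$ and
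\begin{equation}
\begin{aligned}
d\sigma_8&=-11.96\,dH+14.41\,dL-16.46\,dS-9.28\,dx_9,\\
d\sigma_9&=0.690\,dH+6.338\,dx_9,\\
d\sigma_1&=3.24\,dH-2.51\,dL+22.80\,dS-22.34\,dx_9,
\end{aligned}
\label{eq:response}
\end{equation}
with $dx_9=-d\rho/\rho^2$.
The errors on $a_8$ and $a_1$ enter with the combined Daya Bay and RENO weight of 0.71.
By Eq.~\ref{eq:diff}, they are equivalent to an extra slope error of 0.0039.
Linear propagation is adequate, because each input is known to 5\% or better and the error on $D$ is below 10\%.

\begin{table}[tb]
\centering
\begin{tabular}{l|cccc}
\hline
Input shift & $\sigma_5$ & $\sigma_8$ & $\sigma_9$ & $\sigma_1$\\
\hline\hline
$H$: $+0.0924$ & $+0.092$ & $-1.106$ & $+0.064$ & $+0.299$\\
$L$: $+0.0348$ & 0 & $+0.502$ & 0 & $-0.088$\\
$S$: $+0.0172$ & 0 & $-0.283$ & 0 & $+0.392$\\
$\rho$: $+0.03$ & 0 & $+0.132$ & $-0.090$ & $+0.319$\\
$a_8$, $a_1$ & 0 & $+0.065$ & 0 & $-0.090$\\
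\hline
Quadrature sum & 0.092 & 1.26 & 0.11 & 0.60\\
\hline
\end{tabular}
\caption{Change in each yield for a one standard deviation change in each input. The covariance matrix is the sum of the outer products of the five rows.}
\label{tab:budget}
\end{table}

With the error budget of Table~\ref{tab:budget}, the yields are
\begin{equation}
\begin{aligned}
\sigma_5&=6.34\pm0.09,\qquad & \sigma_8&=7.83\pm1.26,\\
\sigma_9&=4.37\pm0.11, & \sigma_1&=5.92\pm0.60.
\end{aligned}
\label{eq:main}
\end{equation}
Their correlation matrix, in the order $(5,8,9,1)$, is
\begin{equation}
\begin{pmatrix}
1 & -0.88 & 0.58 & 0.50\\
-0.88 & 1 & -0.59 & -0.60\\
0.58 & -0.59 & 1 & -0.15\\
0.50 & -0.60 & -0.15 & 1
\end{pmatrix}.
\end{equation}
The inputs are mutually consistent.
With relative rate errors applied to the fitted yields, the six HEU rates, ten LEU rates and three slopes contribute $\chi^2=4.3$, 8.3 and 2.0, for a total of 16 degrees of freedom.

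Table~\ref{tab:compare} compares Eq.~\ref{eq:main} with earlier results.
The largest gain is for \pOne, whose error falls from 3.47 to 0.60.
This 10\% precision matches the 10.5\% forecast in Ref.~\cite{Fujikake} for new HEU and LEU measurements.
The central value agrees with the conversion prediction and lies 1.0 standard deviation below the summation of Ref.~\cite{CEA}.
The difference between the plutonium isotopes is $\sigma_1-\sigma_9=1.55\pm0.63$.

The origin of the gain is visible in Eq.~\ref{eq:response}.
At fixed $H$, $L$ and $S$, the yields can still move along the direction
\begin{equation}
(d\sigma_5,d\sigma_8,d\sigma_9,d\sigma_1)\propto(0,\,0.42,\,-0.28,\,1).
\label{eq:flat}
\end{equation}
Curvature constrains this direction only weakly.
A 2\% measurement of $\rho$ limits $d\sigma_9$ along it to 0.09, and hence $d\sigma_1$ to 0.32.

\begin{table*}[t]
\centering
\begin{tabular}{l|cccc}
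\hline
Analysis & $\sigma_5$ & $\sigma_8$ & $\sigma_9$ & $\sigma_1$\\
\hline\hline
Gebre \textit{et al.}~\cite{Gebre} & $6.39\pm0.09$ & $7.02\pm1.65$ & $4.55\pm0.28$ & model input\\
Li and Xin~\cite{LiXin} & $6.37\pm0.08$ & $6.63\pm1.30$ & \multicolumn{2}{c}{not separated}\\
Fujikake \textit{et al.}~\cite{Fujikake} & $6.37\pm0.08$ & $7.37\pm1.95$ & $4.00\pm1.01$ & $8.16\pm3.47$\\
Daya Bay~\cite{DYB25} & $6.16\pm0.12$ & model input & $4.16\pm0.21$ & model input\\
\hline
\textbf{This work} & $\bm{6.34\pm0.09}$ & $\bm{7.83\pm1.26}$ & $\bm{4.37\pm0.11}$ & $\bm{5.92\pm0.60}$\\
\hline
(a) Savannah River errors as in Ref.~\cite{LiXin} & $6.38\pm0.08$ & $7.35\pm1.14$ & $4.40\pm0.11$ & $6.05\pm0.58$\\
(b) Adding the constraint $\sigma_1=6.10\pm0.16$ & $6.35\pm0.08$ & $7.61\pm1.03$ & $4.37\pm0.11$ & $6.09\pm0.15$\\
(c) Adding the constraint $\sigma_8=10.10\pm1.01$ & $6.25\pm0.07$ & $9.21\pm0.79$ & $4.30\pm0.10$ & $5.52\pm0.53$\\
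(d) $\rho=1.45\pm0.08$ & $6.34\pm0.09$ & $7.83\pm1.30$ & $4.37\pm0.25$ & $5.92\pm0.99$\\
(e) $\rho=1.53\pm0.05$ & $6.34\pm0.09$ & $8.16\pm1.26$ & $4.14\pm0.15$ & $6.72\pm0.71$\\
(f) Daya Bay slope only & $6.34\pm0.09$ & $7.56\pm1.26$ & $4.37\pm0.11$ & $6.29\pm0.68$\\
(g) DANSS slope only & $6.34\pm0.09$ & $8.49\pm1.37$ & $4.37\pm0.11$ & $4.99\pm0.87$\\
(h) Adding 5\% fission fraction errors common to all cores & $6.34\pm0.09$ & $7.83\pm1.27$ & $4.37\pm0.11$ & $5.92\pm0.72$\\
\hline
\end{tabular}
\caption{Isotopic IBD yields from earlier analyses, from this work, and from the variations described in the text. Rows (b) and (c) combine Eq.~\ref{eq:main} with one further Gaussian constraint.}
\label{tab:compare}
\end{table*}

For \uEight, the error is 1.26, compared with 1.95 in the previous four-isotope fit and 1.65 in Ref.~\cite{Gebre}.
The three-component fit of Ref.~\cite{LiXin} reached 1.30, but treated the Savannah River points as independent, with errors of 2.8\% and 2.9\%.
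That treatment gives $H=6.378\pm0.081$ and reduces our error to 1.14 (row a).
Keeping the current treatment and adding the conversion value of $\sigma_1$ gives 1.03 (row b).

The \uEight\ yield in Eq.~\ref{eq:main} lies 1.6 standard deviations below the prediction $10.19\pm0.83$~\cite{Mueller,GLTX}, compared with 2.3 in Ref.~\cite{LiXin}.
It lies 1.7 standard deviations below the recent summation value $10.01\pm0.32$~\cite{CEA}.
Present data therefore do not establish a \uEight\ deficit.

\subsection{Investigation of the \pOne\ Constraint}
\label{sec:robust}

The \pOne\ result depends on the KI ratio, so we first vary that input.
The four flux models tabulated in Ref.~\cite{GLZ} have $\rho$ between 1.40 and 1.53.
An error of 0.08 covers all of them and gives $\delta\sigma_1=0.99$ (row d), still 3.5 times smaller than in Ref.~\cite{Fujikake}.
Replacing the KI ratio with the ILL value $1.53\pm0.05$~\cite{DANSS} raises $\sigma_1$ by 0.8 (row e).

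The two most precise slopes differ by 1.4 standard deviations, and rows (f) and (g) use each alone.
Row (g) involves no inferred fuel coefficients, and it still improves on Ref.~\cite{Fujikake} by a factor of four.

Core simulations could also share a common bias.
Suppose that for $i=8,9,1$ the true fractions are $(1+\epsilon_i)F_i$ in every core, with $F_5$ absorbing the difference.
Reported yields are proportional to the assumed mean energy per fission $\bar E\simeq206$~MeV.
To first order, and with $\sigma_f/\sigma_5\simeq g$ in the energy correction, they obey Eq.~\ref{eq:yield} with
\begin{equation}
x_i\to x_i+\epsilon_i\,(x_i-g\,y_i),\qquad y_i=\frac{e_i-e_5}{\bar E}.
\end{equation}
The fission energies $e_i$ of Ref.~\cite{Ma} give $\bm y=(0.018,0.043,0.058)$.
For independent 5\% errors $\epsilon_i$, the three components of $\bm x$ shift by 0.011, 0.0175 and 0.006.
The $x_9$ shift propagates through Eq.~\ref{eq:response}, and the other two act directly on $\sigma_8$ and $\sigma_1$.
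Together they add 0.18 to $\delta\sigma_8$ and 0.39 to $\delta\sigma_1$ in quadrature (row h).

Finally, the result does not hinge on the historical HEU rates.
The slope equation and $\rho$ alone give
\begin{equation}
\frac{\sigma_1}{\sigma_5}=1+\frac{q-b_8x_8}{b_1}=0.975-0.174\,x_8\pm0.08,
\end{equation}
which contains no absolute rate.
Varying $\sigma_8/\sigma_5$ from 1.0 to 1.7 moves this ratio only from 0.97 to 0.85.
Likewise, a 10\% model constraint on $\sigma_8$ shifts $\sigma_1$ by less than its error (row c).

\section{Future Improvements From Measurements at Several Cores}
\label{sec:future}

Table~\ref{tab:budget} shows that $\sigma_8$ is limited by the relative normalization of the HEU and LEU yields.
Reference~\cite{Gebre} proposed cancelling the detector errors in this comparison by using one detector at both reactor types.
The largest remaining error in that proposal comes from the single LEU core.
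We now show that it can be reduced without a larger detector or a longer campaign.

\subsection{Experimental Parameters and Deployment Scenarios}

We adopt the parameters of Ref.~\cite{Gebre}.
The HEU run collects 160,000 events, with errors of 0.5\% on thermal power and 0.1\% on energy per fission.
The LEU run collects 3500 events per day, with errors of 0.5\% on power, 0.6\% from fission fractions and 0.2\% on energy per fission.
A detector error $d=1.4\%$ is common to all deployments.
The signal-to-background ratio is one, so with a known mean background $N$ signal events have relative variance $2/N$.

We assume that the LEU cores have the mean composition $\bm F$ and coefficients $\bm a$ of Section~\ref{sec:inputs}, and that $F_9$ rises linearly by 0.20 in each cycle.
Power and fission fraction errors are taken to be independent between cores, as in Refs.~\cite{DYB25,Fujikake}, and constant in time for each core.
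We also add a 5\% slope error per core, or 0.0175, which is absent from the budget of Ref.~\cite{Gebre}.

Two uses of 18 months at the LEU plant are compared.
\begin{enumerate}
\item \textbf{Program A:} \textit{One core for a full cycle.}\\
This is the most precise scenario of Ref.~\cite{Gebre}.
It collects $N=1.92\times10^6$ events, and the root-mean-square spread of $F_9$ is $s=0.20/\sqrt{12}=0.0577$.
\item \textbf{Program B:} \textit{Six cores, each across one refueling.}\\
Six evenly staggered 18-month cycles provide one outage every 91 days.
The detector records 28 days before and 28 days after a 30-day outage, and then has five days to move.
It collects $N=1.18\times10^6$ events, all near the ends of a 518-day run, so $s=0.10\,(1-28/518)=0.0946$.
\end{enumerate}
Program B averages over six sets of reactor errors, and its wider spread in $F_9$ more than compensates for the lost events.

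\subsection{Impact on Isotopic IBD Yields}

For $n$ cores, the uncorrelated relative variances of the new HEU and LEU yields, in units of $(1\%)^2$, are
\begin{equation}
\begin{aligned}
u_H^2&=0.5^2+0.1^2+\frac{2\times10^4}{160{,}000}=0.385,\\
u_L^2&=\frac{0.5^2+0.6^2}{n}+0.2^2+\frac{2\times10^4}{N}.
\end{aligned}
\end{equation}
The variance of the new slope is
\begin{equation}
\delta S^2=\frac{2}{Ns^2}+\frac{0.0175^2}{n}.
\end{equation}
Thus $(u_L^2,\delta S)$ is $(0.660,0.0249)$ for Program A and $(0.159,0.0155)$ for Program B.

The relative covariance matrix of the new $(H,L)$ pair is
\begin{equation}
V_{\rm new}=\begin{pmatrix}u_H^2+d^2 & d^2\\ d^2 & u_L^2+d^2\end{pmatrix}.
\end{equation}
Existing data are included through
\begin{equation}
V^{-1}=V_{\rm new}^{-1}+{\rm diag}\,(1.458^{-2},\,0.600^{-2}).
\label{eq:combine}
\end{equation}
Averaging the Program B slope with the existing one, including its fuel coefficient error, gives $\delta S=0.0117$.
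The variance of each yield is then
\begin{equation}
\delta\sigma_i^2=\bm c_i^{T}V\bm c_i
+\Big(\frac{\partial\sigma_i}{\partial S}\,\delta S\Big)^2
+\Big(\frac{\partial\sigma_i}{\partial\rho}\,\delta\rho\Big)^2 .
\label{eq:forecast}
\end{equation}
Here the two-component vector $\bm c_i$ is the response to 1\% changes in $H$ and $L$, read from Eq.~\ref{eq:response}:
\begin{equation}
\begin{aligned}
\bm c_5&=(0.0634,\,0), & \bm c_8&=(-0.758,\,0.837),\\
\bm c_9&=(0.0437,\,0),\quad & \bm c_1&=(0.205,\,-0.146).
\end{aligned}
\end{equation}

\begin{table*}[t]
\centering
\begin{tabular}{l|c|ccc|cccc}
\hline
Scenario & HEU power error & $V_{HH}$ & $V_{HL}$ & $V_{LL}$ & $\delta\sigma_5$ & $\delta\sigma_8$ & $\delta\sigma_9$ & $\delta\sigma_1$\\
\hline\hline
Ref.~\cite{Gebre}, with 10\% constraints on $\sigma_{8,1}$ & 0.5\% & & & & 0.09 & 0.68 & 0.17 & input\\
A alone & 0.5\% & 2.345 & 1.960 & 2.620 & 0.10 & 0.94 & 0.11 & 0.68\\
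B alone & 0.5\% & 2.345 & 1.960 & 2.119 & 0.10 & 0.65 & 0.11 & 0.50\\
B + existing data & 0.5\% & 0.579 & 0.207 & 0.280 & 0.048 & 0.57 & 0.10 & 0.44\\
B + existing data, $d\to\infty$ & 0.5\% & 0.634 & 0.253 & 0.317 & 0.050 & 0.57 & 0.10 & 0.44\\
\hline
Ref.~\cite{Fujikake}, HEU + LEU + MOX & 1.0\% & & & & 0.10 & 0.98 & 0.10 & 0.21\\
B alone & 1.0\% & 3.095 & 1.960 & 2.119 & 0.11 & 0.93 & 0.12 & 0.53\\
B + existing data, $d\to\infty$ & 1.0\% & 0.930 & 0.203 & 0.326 & 0.061 & 0.75 & 0.10 & 0.45\\
\hline
\end{tabular}
\caption{Projected absolute errors from Eq.~\ref{eq:forecast}, with $V$ in units of $(1\%)^2$. Programs A and B use Eq.~\ref{eq:rho} and no constraint on $\sigma_8$ or $\sigma_1$. Published percentage forecasts, which include neither existing data nor the KI ratio, are converted using the true yields assumed in each paper.}
\label{tab:future}
\end{table*}

The results are given in Table~\ref{tab:future}.
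Changing from Program A to Program B lowers $\delta\sigma_8$ from 0.94 to 0.65.
To compare with Ref.~\cite{Gebre}, we add its 10\% constraint on $\sigma_8$.
Program A then gives 0.69, close to the published 0.68, while Program B gives 0.55.
With existing data and no such constraint, Program B reaches 0.57, or 5.6\% of the predicted yield.

\subsection{Dependence on Detector and Reactor Uncertainties}

Reference~\cite{Gebre} concluded that new experiments should aim for absolute yields at the 1.5\% level.
This requirement disappears once existing data are included.
In the limit $d\to\infty$,
\begin{equation}
V_{\rm new}^{-1}\to\frac{1}{u_H^2+u_L^2}\begin{pmatrix}1&-1\\-1&1\end{pmatrix},
\end{equation}
and Eq.~\ref{eq:combine} remains invertible.
The new detector measures $L/H$, and the existing 0.6\% LEU average supplies the scale.
Table~\ref{tab:future} shows that the errors barely change.
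The detector efficiency must be reproducible between sites, but its absolute value need not be known.

The HEU thermal power remains important.
Raising its error to the 1\% assumed in Ref.~\cite{Fujikake} increases the combined $\delta\sigma_8$ from 0.57 to 0.75.
The assumed core composition matters less.
Daya Bay's mean fractions would lower $D$ by about 5\% and raise $\delta\sigma_8$ by a similar amount.

\section{Summary}
\label{sec:summary}

By combining reactor rates and fuel evolution slopes with the measured \uFive/\pNine\ beta spectrum ratio, we have determined all four isotopic IBD yields without a flux prediction for either minor isotope.
The \pOne\ yield is $5.92\pm0.60$, compared with the previous $8.16\pm3.47$.
To our knowledge, this is the first test of that yield with antineutrinos at the 10\% level.
It supports the 10\% constraint that fuel evolution analyses have so far assumed.

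The other yields improve less.
The \uEight\ result, $7.83\pm1.26$, has a 35\% smaller error than the previous four-isotope fit, but is only modestly more precise than the best three-component fit.
The \uFive\ yield is the HEU average and is not improved, and the \pNine\ yield follows directly from it and the KI ratio.
The analysis is not based on antineutrinos alone: a change of $+0.01$ in that ratio would shift $\sigma_1$ by $+0.11$.

In the future, measurements across the refueling outages of several LEU cores would determine $\sigma_8$ more precisely than a full cycle at one core, provided reactor errors are independent between cores.
Together with an HEU deployment and existing data, they would give errors of 0.05, 0.57, 0.10 and 0.44 for \uFive, \uEight, \pNine\ and \pOne, with no absolute detector calibration.
This does not reach the \pOne\ precision forecast for a MOX deployment~\cite{Fujikake}, which remains the most promising route to a few-percent measurement of that isotope.

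\end{document}
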